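# Young measures on invertible matrices without convex integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benešová, Kružík and Pathó characterized the Young measures generated by gradients that are uniformly bounded together with their inverses. Their proof rests on the Dacorogna–Marcellini existence theorem for the inclusion $\nabla y\in O(n)$. We give a short proof that uses only textbook real analysis. A gradient is made invertible by adding to it a large, almost diagonal gradient, whose $n$ rows come from $n$ independent scalar functions. We also give a short proof of the two companion $L^p$ theorems.

## 1. Statements and earlier work

Let $\mathbb M=\mathbb R^{n\times n}$ carry the Frobenius norm, and put
$$R_\varrho=\{A\in GL_n:\ |A|\le\varrho,\ |A^{-1}|\le\varrho\},\qquad R_\infty=GL_n .$$
For $\varrho<r$, the set $R_\varrho$ is compact and lies in the interior of $R_r$. We write $\operatorname{avg}_U=|U|^{-1}\int_U$.

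A *Young measure* on $\Omega\subset\mathbb R^n$ is a weakly\* measurable family $\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $\mathbb M$. A bounded sequence $Y_k$ in $L^\infty(\Omega;\mathbb M)$ *generates* $\nu$ if, for every $v\in C(\mathbb M)$, the functions $v(Y_k)$ converge weakly\* in $L^\infty$ to $x\mapsto\langle\nu_x,v\rangle$. Uniformly bounded changes on sets whose measure tends to zero do not affect this property.

Let $\mathcal G_\varrho$ be the set of Young measures generated by gradients of maps $y_k\in W^{1,\infty}(\Omega;\mathbb R^n)$ with $\nabla y_k\in R_\varrho$ a.e. The union $\mathcal G=\bigcup_{\varrho<\infty}\mathcal G_\varrho$ is the class called $\mathcal{GY}^{+\infty,-\infty}$ in [1].

Let $\mathcal O(r)$ consist of the functions on $\mathbb M$ that are real and continuous on $R_r$ and equal $+\infty$ elsewhere. For $v\in\mathcal O(r)$ put
$$Q_{\rm inv}v(F)=\inf_{y\in\mathcal U_F}\operatorname{avg}_\Omega v(\nabla y),$$
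where $\mathcal U_F$ is the set of $y\in W^{1,\infty}(\Omega;\mathbb R^n)$ with $(\nabla y)^{-1}\in L^\infty$ and $y(x)=Fx$ on $\partial\Omega$.

The main characterization in [1] is the following. Numbering and comparisons refer to the arXiv version.

**Theorem A** ([1, Theorem 2.8]). *Let $\Omega$ be a bounded Lipschitz domain. A Young measure $\nu$ belongs to $\mathcal G$ if and only if there are $\varrho\in(0,\infty)$ and $u\in W^{1,\infty}(\Omega;\mathbb R^n)$ such that, for a.e. $x\in\Omega$:*

- **(a)** $\operatorname{supp}\nu_x\subset R_\varrho$;
- **(b)** $\nabla u(x)=\int s\,d\nu_x(s)$;
- **(c)** $Q_{\rm inv}v(\nabla u(x))\le\langle\nu_x,v\rangle$ *for all $r\in(\varrho,\infty]$ and all $v\in\mathcal O(r)$.*

*The generating maps can be chosen equal to $u$ on $\partial\Omega$.*

The other two theorems of [1] concern arbitrary matrix fields. Let $1\le p<\infty$, let $X$ be either $GL_n$ or $\{\det>0\}$, and put $h(s)=|s|^p+|s^{-1}|^p$. Call $v\in C(X)$ a *test function* if $v(s)/h(s)\to0$ as $h(s)\to\infty$.

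**Theorem B** ([1, Theorems 2.1 and 2.2]). *Let $\Omega$ be bounded and open, and let $Y_k:\Omega\to X$ be measurable with $\sup_k\int_\Omega h(Y_k)<\infty$. Then there is a Young measure $\nu$ with $\nu_x(X)=1$ a.e. and $\int_\Omega\langle\nu_x,h\rangle\,dx<\infty$ such that, along a subsequence,*
$$\int_\Omega g\,v(Y_k)\,dx\to\int_\Omega g\,\langle\nu_x,v\rangle\,dx \tag{1}$$
*for all $g\in L^\infty(\Omega)$ and all test functions $v$. Conversely, every Young measure with these two properties arises from such a sequence.*

Continuous functions on $\mathbb M$ of growth $o(|s|^p)$ restrict to test functions. So $\nu$ is automatically an $L^p$ Young measure, as [1] requires.

### Earlier proofs

Kinderlehrer and Pedregal [2] characterized gradient Young measures without the invertibility constraint; see also [3]. The proof of Theorem A in [1] follows their scheme: localization, homogenization, Hahn–Banach separation in a space of measures, and gluing with cut-offs.

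To enforce invertibility, that proof applies a theorem of Dacorogna and Marcellini [4] at three points. The theorem says that a map whose gradient has operator norm at most $1-\vartheta$, with $\vartheta>0$, shares its boundary values with a solution of $\nabla y\in O(n)$. It is proved by Baire category or convex integration. For zero boundary values on a cube, explicit solutions were built by induction on the dimension in [5].

I know of no simpler proof of Theorem A in the literature. Later work on related constraints uses convex integration for finite $p$ [6], planar bi-Lipschitz extension [7], or origami maps on triangulations for $3\times2$ gradients and finite $p$ [8].

### What is new

Theorems A and B are due to [1]. The contribution here is the proof.

1. **No vectorial differential inclusion is solved exactly.** Lemma 1 replaces [4] by one scalar formula and a Vitali covering for each component. It is the classical scalar pyramid construction (see Cellina [9] and Friesecke [10]), applied row by row.
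2. **The correction is additive and is made once, at the end.** Lemma 2 adds a large multiple of this map on the bad set. It needs no iteration, triangulation or smoothing.
3. **The remaining argument becomes short.** Blow-up and separation are ideas from [2], but we do not quote the theorem of [2]. We separate in $\mathbb R^m$ and paste perturbations directly onto $u$. Homogeneous Young measures and cut-offs on the individual cells are not needed.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 proves Theorem B by running the standard tightness and discretization arguments directly on $X$.

Theorem A asserts only that some radius $\varrho$ works. Several intermediate statements of [1] also track the radius. The following supplement, which is not needed for Theorems A and B, shows that our method recovers that information too.

**Theorem C.** *Let $\Omega$ be as in Theorem A. Suppose that $\nu\in\mathcal G$ satisfies (a) and (b) for a given $\varrho$ and $u$. Then (c) holds with the same $\varrho$. Moreover, $\nu\in\mathcal G_r$ for every finite $r>\varrho$, with generating maps equal to $u$ on $\partial\Omega$.*

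## 2. Making a gradient invertible

For a bounded open set $U$, let $W_0(U)$ denote the Lipschitz maps on $\mathbb R^n$ that vanish outside $U$. Their gradients vanish a.e. outside $U$. Suppose that $U_j\subset U$ are disjoint open sets and that $\varphi_j\in W_0(U_j)$ have uniformly bounded gradients. Then the partial sums of $\sum_j\varphi_j$ are uniformly Lipschitz. Hence the sum lies in $W_0(U)$, and its gradient on $U_j$ is $\nabla\varphi_j$.

Let $G\ni0$ be bounded and open with $|\partial G|=0$. The *copy* of $\varphi\in W_0(G)$ on $a+tG$ is $t\varphi((x-a)/t)$. Copying preserves averages of functions of the gradient.

By Vitali's covering theorem, $U$ is, up to a null set, a countable disjoint union of sets $a_j+t_jG\subset U$. If a threshold $t(a)>0$ is prescribed for a.e. $a\in U$, we may require $t_j<t(a_j)$. To *fill $U$ with $\varphi$* means to sum the copies of $\varphi$ over such a covering.

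**Lemma 1.** *Let $U$ be bounded and open, $\varepsilon>0$, and $D=\operatorname{diag}(d_1,\dots,d_n)$ with $|d_i|\le1$. There is $\phi\in W_0(U)$ such that, at a.e. point of $U$, the matrix $D+\nabla\phi$ is within $\varepsilon$ of one of the matrices $\operatorname{diag}(\pm1,\dots,\pm1)$.*

Theorem A uses only $D=0$.

*Proof.* Put $\delta=\varepsilon/\sqrt n$ and
$$\psi_i(x)=\max\{0,\ 1-|x_i|-d_ix_i-\delta|x|\}.$$
Since $|x_i|+d_ix_i\ge0$, the set $G_i=\{\psi_i>0\}$ is a bounded convex open neighbourhood of $0$. Almost everywhere on it,
$$d_ie_i+\nabla\psi_i=-\operatorname{sgn}(x_i)\,e_i-\delta\,x/|x| .$$
Define the $i$-th component of $\phi$ by filling $U$ with $\psi_i$, using a separate covering for each $i$. Then the $i$-th row of $D+\nabla\phi$ is within $\delta$ of $\pm e_i$ a.e. in $U$. ∎

In the rest of this section and in Sections 3 and 5, $\Omega$ is a bounded Lipschitz domain, translated so that $0\in\Omega$.

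**Lemma 2.** *Let $0<\sigma<L<\infty$ and $\Lambda=\sqrt n\,(4L+7)$. Suppose that $y_k\in W^{1,\infty}(\Omega;\mathbb R^n)$ satisfy*
$$|\nabla y_k|\le L,\qquad y_k\to u\ \text{uniformly},\qquad \operatorname{dist}(\nabla y_k,R_\sigma)\to0\ \text{in measure}.$$
*Then there are $z_k\in u+W_0(\Omega)$ with $\nabla z_k\in R_\Lambda$ a.e. and $|\{\nabla z_k\ne\nabla y_k\}|\to0$.*

*Proof.* Put
$$\delta_k=\|y_k-u\|_\infty+\tfrac1k,\qquad \eta_k=\min\{1,\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)/\delta_k\},\qquad w_k=u+\eta_k(y_k-u).$$
Then $w_k\in u+W_0(\Omega)$. Since $|\nabla u|\le L$, we have $|\nabla w_k|\le L+1$. Also $w_k=y_k$ outside a boundary layer whose measure tends to zero.

As $R_L$ is a neighbourhood of the compact set $R_\sigma$, it follows that $|\{\nabla w_k\notin R_L\}|\to0$. Enclose these sets in open sets $U_k\subset\Omega$ with $|U_k|\to0$. Take $\phi_k\in W_0(U_k)$ from Lemma 1 with $D=0$ and $\varepsilon=\frac12$, and set
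$$z_k=w_k+2(L+2)\phi_k .$$

Almost everywhere outside $U_k$ we have $\nabla z_k=\nabla w_k\in R_L$. Almost everywhere in $U_k$ we have $\frac12|\xi|\le|\nabla\phi_k\,\xi|\le\frac32|\xi|$ for all $\xi\in\mathbb R^n$, and therefore
$$|\xi|\le|\nabla z_k\,\xi|\le(4L+7)|\xi| .$$
In both cases $\nabla z_k\in R_\Lambda$. ∎

## 3. Proof of Theorem A

### Necessity

Let $\nabla y_k\in R_\sigma$ generate $\nu$. After subtracting constants and passing to a subsequence, $y_k\to u$ uniformly for some Lipschitz map $u$. Testing with $\operatorname{dist}(\cdot,R_\sigma)$ gives $\operatorname{supp}\nu_x\subset R_\sigma$ a.e., and testing with the matrix entries gives (b). Let $\varrho$ be the number $\Lambda$ of Lemma 2 for $L=\sigma+1$. Then (a) holds.

Almost every $a\in\Omega$ is a point of differentiability of $u$, satisfies $\operatorname{supp}\nu_a\subset R_\sigma$, and is a Lebesgue point of $x\mapsto\langle\nu_x,v\rangle$ for every $v\in C(R_\sigma)$. Indeed, it suffices to check the last property on a countable dense set of functions $v$.

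Fix such an $a$, put $F=\nabla u(a)$, and let $v\in\mathcal O(r)$ with $r\in(\varrho,\infty]$. For small $t>0$ define
$$y_{k,t}(x)=\frac{y_k(a+tx)-u(a)}t,\qquad x\in\Omega .$$
These maps have gradients in $R_\sigma$. Letting first $k\to\infty$ and then $t\to0$, we get
$$y_{k,t}\to Fx\ \text{ uniformly},\qquad \operatorname{avg}_\Omega v(\nabla y_{k,t})=\operatorname{avg}_{a+t\Omega}v(\nabla y_k)\to\langle\nu_a,v\rangle .$$
Choose a diagonal sequence with both limits and apply Lemma 2 to it. This gives $z_j\in\mathcal U_F$ with gradients in $R_\varrho$, where $v$ is bounded. The gradients have been changed only on sets of vanishing measure, so
$$Q_{\rm inv}v(F)\le\lim_j\operatorname{avg}_\Omega v(\nabla z_j)=\langle\nu_a,v\rangle .$$
This is (c).

### Sufficiency

Assume (a)–(c), so that $|\nabla u|\le\varrho$. Fix a finite $r>\varrho$ and put
$$\Phi=\{\varphi\in W_0(\Omega):\ |\nabla\varphi|\le2r\}.$$

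**Claim.** *Let $f:\mathbb R^n\times\mathbb M\to\mathbb R^m$ be a polynomial map, let $\bar f(x)=\langle\nu_x,f(x,\cdot)\rangle$, and let $\varepsilon>0$. There is $\varphi\in\Phi$ with*
$$\big|\operatorname{avg}_\Omega\big[f(x,\nabla u+\nabla\varphi)-\bar f\,\big]\big|\le\varepsilon. \tag{2}$$

*Proof.* Let $a$ be a Lebesgue point of $\nabla u$ and $\bar f$ at which (a)–(c) hold, and put $F=\nabla u(a)$. The set
$$S=\{\operatorname{avg}_\Omega f(a,F+\nabla\varphi):\ \varphi\in\Phi\}\subset\mathbb R^m$$
is convex. To see this, cut $\Omega$ by a hyperplane into parts with volume fractions $\lambda$ and $1-\lambda$, and fill them with two given elements of $\Phi$.

Given $\xi\in\mathbb R^m$, let $v=\xi\cdot f(a,\cdot)$ on $R_r$ and $v=+\infty$ elsewhere. If $y\in\mathcal U_F$ and $\int_\Omega v(\nabla y)<\infty$, then $\nabla y\in R_r$ a.e., so $y-Fx\in\Phi$. By (c) and (a),
$$\inf_{b\in S}\xi\cdot b\le Q_{\rm inv}v(F)\le\xi\cdot\bar f(a).$$
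Thus no hyperplane strictly separates $\bar f(a)$ from the closed convex set $\overline S$, and so $\bar f(a)\in\overline S$. Choose $\varphi_a\in\Phi$ with
$$|\operatorname{avg}_\Omega f(a,F+\nabla\varphi_a)-\bar f(a)|<\varepsilon .$$

Let $\varphi_{a,t}$ be the copy of $\varphi_a$ on $a+t\Omega$. Since $a$ is a Lebesgue point and $f$ is Lipschitz on bounded sets, there is $t(a)>0$ such that
$$\big|\operatorname{avg}_{a+t\Omega}\big[f(x,\nabla u+\nabla\varphi_{a,t})-\bar f\,\big]\big|<\varepsilon\qquad\text{for }0<t<t(a).$$
Cover almost all of $\Omega$ by disjoint sets $a_j+t_j\Omega\subset\Omega$ with $t_j<t(a_j)$. Then $\varphi=\sum_j\varphi_{a_j,t_j}$ lies in $\Phi$ and satisfies (2). ∎

Apply the Claim with $\varepsilon=1/k$ and with $f$ the list of all monomials in $(x,s)$ of degree at most $k$. This gives maps $y_k=u+\varphi_k$ with $|\nabla y_k|\le3r$. Polynomials are dense in $L^1(\Omega)$ and in $C(\{|s|\le3r\})$, so $\nabla y_k$ generates $\nu$.

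By (b), $\nabla\varphi_k\to0$ weakly\*. Hence $\varphi_k\to0$ uniformly, by Arzelà–Ascoli and the zero boundary values. By (a), $\operatorname{dist}(\nabla y_k,R_\varrho)\to0$ in $L^1$.

Lemma 2, with $\sigma=\varrho$ and $L=3r$, now gives maps $z_k\in u+W_0(\Omega)$ whose gradients lie in $R_\Lambda$ and still generate $\nu$. This proves Theorem A. ∎

## 4. Proof of Theorem B

The sets $\{s\in X:h(s)\le j\}$ are compact. Hence the functions $\chi_j=\min\{1,(j+1-h)_+\}$ belong to $C_c(X)$, and they increase to $1$.

**Reduction to compact supports.** Suppose that $\int h(Y_k)\le C$ and that (1) holds for all $v\in C_c(X)$, with nonnegative measures $\nu_x$ on $X$. Testing with $\chi_jh$ and letting $j\to\infty$ gives $\int\langle\nu_x,h\rangle\,dx\le C$.

Every test function $v$ satisfies $|v-\chi_jv|\le\varepsilon_jh$ with $\varepsilon_j\to0$. Replacing $v$ by $\chi_jv$ therefore changes each side of (1) by at most $C\varepsilon_j\|g\|_\infty$, uniformly in $k$. So (1) holds for every test function. Taking $v=1$ gives $\nu_x(X)=1$ a.e.

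**Existence of $\nu$.** The dual of the separable space $L^1(\Omega;C_0(X))$ is the space of essentially bounded, weakly\* measurable families of finite measures on $X$. By Banach–Alaoglu, a subsequence of the families $(\delta_{Y_k(x)})_x$ converges weakly\* to a nonnegative family $\nu$. The reduction applies.

**The converse.** Partition $\Omega$ into finitely many measurable sets $P$ of diameter at most $1/k$. Partition $X$ into countably many nonempty Borel sets $B$ of diameter at most $1/k$ with $\operatorname{osc}_Bh\le1/k$, and pick $s_B\in B$.

Split each $P$ into measurable pieces $P_B$ with $|P_B|=\int_P\nu_x(B)\,dx$, and put $Y_k=s_B$ on $P_B$. For $v=h$ or $v\in C_c(X)$ we then have
$$\Big|\int_P\big(v(Y_k)-\langle\nu_x,v\rangle\big)\,dx\Big|\le|P|\,\sup_B\operatorname{osc}_Bv .$$
For $v=h$, this bounds $\int h(Y_k)$. Any $v\in C_c(X)$ is bounded and uniformly continuous, so for such $v$ it gives (1) for $g\in C(\overline\Omega)$, and then for $g\in L^1(\Omega)$ by density. The reduction applies again. ∎

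## 5. Supplement: keeping the radius

The correction in [1, Proposition 4.2] inserts gradients in $(\alpha+\varepsilon)O(n)$. For the Frobenius norm used there, this costs a factor $\sqrt n$. The next lemma avoids any fixed loss.

Step 2 of its proof is a form of Müller's sharp truncation [11], from which the idea of averaging over balls of variable radius is taken. We prove what we need using the Hardy–Littlewood maximal inequality.

**Lemma 3.** *Lemma 2 holds with any $\Lambda>\sigma$.*

*Proof.* Let $K$ be the convex hull of $R_\sigma$. By weak lower semicontinuity of convex integrals, $\nabla u\in K$ a.e. Fix $\varepsilon\in(0,1)$. Constants $c$ below depend only on $n$ and $L$.

**Step 1: constant matrices.** *For $A\in K$ and bounded open $U$, there is $\phi\in W_0(U)$ with $\operatorname{dist}(A+\nabla\phi,R_\sigma)\le\varepsilon$ a.e. in $U$.*

Write $A=\sum\lambda_jA_j$ as a convex combination of elements of $R_\sigma$, and put $B=(\sum\lambda_jA_j^TA_j)^{1/2}$. Then $|B|^2=\sum\lambda_j|A_j|^2\le\sigma^2$. The function
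$$P\mapsto\operatorname{tr}P^{-1}=\max_Z\operatorname{tr}(2Z-Z^TPZ)$$
is convex on positive definite matrices, so $|B^{-1}|^2\le\sum\lambda_j|A_j^{-1}|^2\le\sigma^2$. Thus $B\in R_\sigma$.

Moreover, $|A\xi|^2\le\sum\lambda_j|A_j\xi|^2=|B\xi|^2$ for all $\xi$. Hence $AB^{-1}=O_1DO_2$, with $O_1,O_2$ orthogonal and $D$ diagonal with entries in $[0,1]$.

Take $\phi_0$ from Lemma 1 for this $D$, the set $O_2BU$ and the error $\varepsilon/\sigma$. Put $\phi(x)=O_1\phi_0(O_2Bx)$. Then $A+\nabla\phi=O_1(D+\nabla\phi_0)O_2B$ is within $\varepsilon$ of $O(n)B\subset R_\sigma$.

**Step 2: smoothing near the bad set.** Fix $\eta\in C_c^\infty(\Omega;[0,1])$. Suppressing the index $k$ on the left, put
$$w=u+\eta(y_k-u),\qquad E=\{x\in\operatorname{supp}\eta:\ \operatorname{dist}(\nabla y_k,R_\sigma)>\varepsilon\}.$$
For large $k$ we have $|\nabla w|\le L+1$, and $\operatorname{dist}(\nabla w,K)\le2\varepsilon$ a.e. in $\Omega\setminus E$.

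Let $V$ be the union of all open balls in which $E$ occupies a fraction greater than $\varepsilon^{n+1}$. It contains almost all of $E$. By the maximal inequality,
$$|V|\le c\,\varepsilon^{-n-1}|E|\to0\qquad(k\to\infty).$$
Each of these balls meets $\operatorname{supp}\eta$ and has measure at most $|V|$, so $V\subset\Omega$ for large $k$.

Put $U=V\cup\{x\in\Omega:\eta(x)<1\}$. Almost everywhere in $\Omega\setminus U$, the matrix $\nabla w=\nabla y_k$ is within $\varepsilon$ of $R_\sigma$. Let $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus U)$ and define
$$\tilde w(x)=\operatorname{avg}_{|\xi|<1}w\big(x+\varepsilon d(x)\xi\big)\quad(x\in\Omega),\qquad H(x)=\operatorname{avg}_{B(x,\varepsilon d(x))}\nabla w\quad(x\in U).$$
The field $H$ is continuous on $U$. The maps $x\mapsto x+\varepsilon d(x)\xi$ are bi-Lipschitz, fix every point outside $U$, and have gradient $I+\varepsilon\,\xi\otimes\nabla d$. Therefore $\tilde w-w\in W_0(U)$, and the chain rule gives
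$$|\nabla\tilde w-H|\le(L+1)\varepsilon\qquad\text{a.e. in }U .$$

For $x\in U$, the ball $B(x,2d(x))$ is not contained in $V$. So $E$ occupies at most the fraction $\varepsilon^{n+1}$ of it, and hence at most the fraction $2^n\varepsilon$ of $B(x,\varepsilon d(x))$. Jensen's inequality gives $\operatorname{dist}(H,K)\le c\varepsilon$ on $U$.

**Step 3: correction.** Cover almost all of $U$ by disjoint open balls $U_j\subset U$ on each of which $H$ oscillates by at most $\varepsilon$. On $U_j$, the gradient $\nabla\tilde w$ is a.e. within $c\varepsilon$ of a constant matrix in $K$. Let $\phi_j\in W_0(U_j)$ be given by Step 1 for that matrix. Since $|\nabla\phi_j|\le2\sigma+1$, the map $z_k=\tilde w+\sum_j\phi_j$ lies in $u+W_0(\Omega)$. It satisfies
$$\operatorname{dist}(\nabla z_k,R_\sigma)\le c\varepsilon\ \text{ a.e. in }\Omega,\qquad \limsup_k|\{\nabla z_k\ne\nabla y_k\}|\le|\Omega\cap\{\eta<1\}| .$$
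If $\varepsilon$ is small in terms of $n,L,\sigma,\Lambda$, then $\nabla z_k\in R_\Lambda$ a.e. A diagonal argument with $|\Omega\cap\{\eta<1\}|\to0$ completes the proof. For the finitely many initial indices, use any later $z_k$. ∎

*Proof of Theorem C.* Take a generating sequence as in the definition of $\mathcal G$. After adding constants and passing to a subsequence, it satisfies the hypotheses of Lemma 2 with $\sigma=\varrho$ and some $L$, by (a) and (b). Lemma 3 gives $\nu\in\mathcal G_r$ for every finite $r>\varrho$, with boundary values $u$.

In particular, $\nu\in\mathcal G_\sigma$ for $\sigma=\varrho+1/j$ and every $j\in\mathbb N$. Repeat the necessity proof of Section 3, using Lemma 3 with $\sigma<\Lambda<r$ in place of Lemma 2. This gives the inequality in (c) for all $r>\varrho+1/j$, outside a null set depending only on $j$. Taking the union of these null sets proves (c). ∎
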